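\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\pr}{{\it Proof.} \ }
\newcommand{\re}{\mathrm{Re}}
\newcommand{\limis}{\underline{\overline{\lim}}_{x \to \infty}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On the true order of the summatory function of the M\"{o}bius function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(x)$ be the summatory function of the M\"{o}bius function. Gonek
conjectured that the maximal order of $|M(x)|/\sqrt{x}$ is
$(\log\log\log x)^{5/4}$. We show that if $M(x)$ and Chebyshev's function
fluctuate no more than random walks in short intervals, then this maximal
order lies between $(\log\log\log x)^{9/8-\epsilon}$ and
$(\log\log\log x)^{2}$. No linear independence of the zeros of $\zeta(s)$ is
assumed. A conjecture of Hughes, Keating and O'Connell sharpens the upper
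bound to the predicted one, with the predicted constant. Under similar
hypotheses we study the functions that have Riemann's functional equation and
differ from $\zeta(s)$ by $O(\exp(-|s|^{\theta}))$, where $\theta<1$. For one
of them the analogue of $M(x)$ is $O(\sqrt{x})$. Every order between this and
Gonek's occurs with linearly independent zeros, and Gonek's order occurs
almost surely.
\end{abstract}

\section{Introduction}

\footnotetext{Mathematics Subject Classification 11M26, 11N56}
Let $\mu(n)$ be the M\"{o}bius function and let $M(x)=\sum_{n \le x}\mu(n)$.
The identity
\begin{equation}
  \frac{1}{s\zeta(s)}=\int_{1}^{\infty}\frac{M(x)}{x^{s+1}} \, dx
  \label{eq:mellin}
\end{equation}
ties the growth of $M(x)$ to the zeros of the zeta function. Under the
Riemann hypothesis (RH) we write the non-trivial zeros as
$\rho=\frac12+i\gamma$. A simple zero contributes
$x^{\rho}/\rho\zeta'(\rho)$ to $M(x)$, and so one is led to the moments
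\[
  J_{-k}(T)=\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^{2k}} \ .
\]
Gonek \cite{G} and Hejhal \cite{Hej} predicted the order
$T(\log T)^{(k-1)^{2}}$ for these sums. Hughes, Keating and O'Connell
\cite{HKO} proposed asymptotic formulae for $k<\frac32$, in particular
\begin{equation}
  J_{-\frac12}(T)\sim aT(\log T)^{\frac14}
  \label{eq:hko}
\end{equation}
with $a=0.167\ldots$ . Heap, Li and Zhao \cite{HLZ} proved, assuming RH and
the simplicity of the zeros, that for each positive rational $k$
\begin{equation}
  J_{-k}(T)\gg T(\log T)^{(k-1)^{2}} .
  \label{eq:hlz}
\end{equation}

We write $\log_{j}$ for the $j$-fold iterated logarithm, and $N(T)$ for the
number of zeros with $0<\gamma\le T$. The letter $\epsilon$ denotes a small
positive number, on which implied constants may depend.

In 1885 Stieltjes asserted that
\begin{equation}
  M(x)\ll\sqrt{x} \ .
  \label{eq:st}
\end{equation}
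The Mertens conjecture, which is~(\ref{eq:st}) with constant 1, was disproved
by Odlyzko and te Riele \cite{OR}, and Hurst \cite{Hu} has ruled out the
constant $1.8$. The bound~(\ref{eq:st}) has never been refuted. Ingham
\cite{In} showed that it contradicts the linear independence conjecture (LI),
according to which the positive ordinates $\gamma$ satisfy no linear relation
over $\mathbb{Q}$. In the other direction, Soundararajan \cite{So} deduced
from RH that $M(x)\ll\sqrt{x}\exp((\log x)^{1/2+\epsilon})$; see \cite{BF}
for a refinement. Ng \cite{Ng} assumed RH together with $J_{-1}(T)\ll T$. He
obtained the weak Mertens conjecture, a limiting distribution for
$e^{-y/2}M(e^{y})$, and Gonek's bound $M(x)\ll\sqrt{x}(\log x)^{3/2}$. His
estimates for the tail of this distribution support the following conjecture,
whose constant is given in \cite{Ng2}.

\medskip
\noindent {\bf Conjecture of Gonek and Ng.} With $B=8a/5$,
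\begin{equation}
  \limis \frac{M(x)}{\sqrt{x}(\log_{3}x)^{\frac54}}=\pm B \ .
  \label{eq:conj}
\end{equation}

Several other orders have been proposed for $M(x)/\sqrt{x}$ (see \cite{Ng2}):
$(\log_{2}x)^{1/2}$ by L\'{e}vy and by Good and Churchhouse,
$(\log_{3}x)^{1/2}$ by Kotnik and te Riele, and $\log_{3}x$ by Kaczorowski.
The results in favour of~(\ref{eq:conj}) rest on a quantitative form of LI.

\medskip
\noindent {\bf Effective linear independence} (ELI). If the integers
$l_{\gamma}$ are not all zero and $|l_{\gamma}|\le N(T)$, then
$|\sum_{0<\gamma\le T}l_{\gamma}\gamma|\gg\exp(-T^{1+\epsilon})$.
\medskip

Lamzouri \cite{La} deduced from ELI and upper bounds for moments that
$M(x)=\Omega_{\pm}(\sqrt{x}(\log_{3}x)^{5/4})$. Ng \cite{Ng2} then showed
that ELI,~(\ref{eq:hko}) and $J_{-1}(T)\ll T^{2-\epsilon}$ imply that the
upper limit in~(\ref{eq:conj}) is at least $B$ and the lower limit is at most
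$-B$. To our knowledge the opposite inequalities have been supported only by
heuristics. The situation is similar for
$\psi(x)=\sum_{n\le x}\Lambda(n)$. Montgomery \cite{Mo} predicted that
$\psi(x)-x$ has maximal order $\sqrt{x}(\log_{3}x)^{2}$, while the order of
magnitude in Littlewood's theorem
\begin{equation}
  \psi(x)-x=\Omega_{\pm}(\sqrt{x}\log_{3}x)
  \label{eq:lit}
\end{equation}
(\cite{In0} Chapter V) has not been improved.

In this article we approach~(\ref{eq:conj}) from hypotheses that do not
mention the zeros. They are the upper bounds
\begin{align}
  M(x+h)-M(x) & \ll \Big(h\log\frac{x\log x}{h}\Big)^{\frac12} ,
  \tag{H1} \\
  \psi(x+h)-\psi(x)-h & \ll
  \Big(h\log\frac{2x}{h}\,\log\frac{x\log x}{h}\Big)^{\frac12} ,
  \tag{H2}
\end{align}
each required uniformly for $x\ge3$ and $\sqrt{x}\le h\le x$. The first is
the modulus of continuity of a random walk (compare \cite{CR}). It holds
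almost surely if $\mu(n)$ is replaced by independent random signs. The second
is the same modulus, with the variance $h\log(x/h)$ that Montgomery and
Soundararajan \cite{MS} predict for primes in an interval of length $h$.

\begin{theorem}
Hypothesis {\rm (H1)} implies: \\
$(i)$ RH holds, all zeros are simple, and $J_{-1}(T)\ll T\log T$; \\
$(ii)$ $e^{-y/2}M(e^{y})$ has a limiting distribution, and
\[
  \int_{1}^{X}\Big(\frac{M(x)}{x}\Big)^{2}dx
  \sim\log X\sum_{\gamma>0}\frac{2}{|\rho\zeta'(\rho)|^{2}} \ ;
\]
$(iii)$ $M(x)\ll\sqrt{x}(\log_{3}x)^{2}$; \\
$(iv)$ if~(\ref{eq:hko}) also holds, then
$|M(x)|\le(B+o(1))\sqrt{x}(\log_{3}x)^{5/4}$.
\end{theorem}

Thus the random walk model cannot be right on all scales, since its
prediction for short intervals contradicts its law of the iterated logarithm.
Combining Theorem 1 with the result of \cite{Ng2} quoted above, we obtain the
whole conjecture.

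\begin{corollary}
Hypothesis {\rm (H1)}, the asymptotic formula~(\ref{eq:hko}) and ELI
imply~(\ref{eq:conj}).
\end{corollary}

Our next result dispenses with linear independence and with moment
conjectures. It shows that the two upper bounds alone force $M(x)$ to be
large.

\begin{theorem}
Assume {\rm (H1)} and {\rm (H2)}. Then for all large $X$
\[
  \frac{(\log_{3}X)^{\frac98}}{(\log_{4}X)^{6}}
  \ \ll \ \max_{1\le x\le X}\frac{|M(x)|}{\sqrt{x}}
  \ \ll \ (\log_{3}X)^{2} .
\]
\end{theorem}

Of the five orders mentioned above, Gonek's is the only one compatible with
Theorem 2. The proof starts from the phenomenon behind~(\ref{eq:lit}). If a
set of ordinates has many linear relations, then its phases line up at a
comparatively small $x$, and this creates an irregularity in the primes which
(H2) forbids. We conclude that every large set of ordinates has a large
subset with no relation having coefficients $0,\pm1$. This step is modelled
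on Pisier's characterization of Sidon sets \cite{Pi}. The contribution of the
subset is then isolated by a Riesz product containing a parameter, a device
of Drury \cite{Dr} and M\'{e}la \cite{Me}. The exponent $\frac98$ comes
from~(\ref{eq:hlz}) with $k=\frac14$.

We have not been able to disprove~(\ref{eq:st}) unconditionally, and every
theorem in this article is conditional. The remaining results identify an
obstacle. Let $0<\theta<1$. We call $\zeta^{*}(s)$ a
\emph{$\theta$-deformation} of $\zeta(s)$ if
\begin{enumerate}
\item[(a)] $(s-1)\zeta^{*}(s)$ is entire and real on the real axis, and
$\pi^{-s/2}\Gamma(\frac{s}{2})\zeta^{*}(s)$ is invariant under $s\to1-s$;
\item[(b)] $(s-1)(\zeta^{*}(s)-\zeta(s))\ll\exp(-|s|^{\theta})$ for
$\re(s)\ge\frac12$;
\item[(c)] the zeros of $(s-1)\zeta^{*}(s)$ in $\re(s)\ge\frac12$ are simple,
non-real, and on the critical line.
\end{enumerate}
The range $\theta<1$ is the full one, since (b) with $\theta=1$ forces
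$\zeta^{*}=\zeta$ by the Phragm\'{e}n-Lindel\"{o}f principle. We define
\begin{align*}
  M^{*}(x) & =M(x)+\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}
  \Big(\frac{1}{\zeta^{*}(s)}-\frac{1}{\zeta(s)}\Big)\frac{x^{s}}{s} \, ds , \\
  \psi^{*}(x) & =\psi(x)+\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}
  \Big(\frac{\zeta'}{\zeta}(s)-\frac{\zeta^{*\prime}}{\zeta^{*}}(s)\Big)
  \frac{x^{s}}{s} \, ds .
\end{align*}
The integrals are smooth and vanish for $x\le1$, so $M^{*}$ and $\psi^{*}$
still jump by $\mu(n)$ and $\Lambda(n)$ at $n$. Under (H1), Lemma 7 pairs
each large ordinate $\gamma$ with an ordinate $\gamma^{*}$ of $\zeta^{*}$, in
such a way that the zeros, and the derivatives at them, agree to within
$O(\exp(-\gamma^{\theta}/2))$. A deformation therefore has the same zero
spacing statistics as $\zeta(s)$, and it satisfies~(\ref{eq:hko}) if
$\zeta(s)$ does.

We require one more estimate that holds almost surely for random signs: for
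every $\epsilon>0$, uniformly for $x\ge3$ and $\xi\ge0$,
\begin{equation}
  \sum_{n\le x}\mu(n)e^{2\pi i\xi/n}
  \ll(x\log_{2}x)^{\frac12}(1+\xi/x)^{\epsilon} .
  \tag{H3}
\end{equation}
Such sums arise from the explicit formula for $M(x)$ when $x<1$. They appear
in the work of Jurkat \cite{J} and Kaczorowski \cite{Ka}.

\begin{theorem}
Assume {\rm (H1)} and {\rm (H3)}. For every $\theta<1$ there is a
$\theta$-deformation with
\[
  M^{*}(x)\ll\sqrt{x} \ .
\]
If {\rm (H2)} holds as well, it may be chosen so that also
$\psi^{*}(x)-x\ll\sqrt{x}\log_{3}x$.
\end{theorem}

Granted these hypotheses, a disproof of~(\ref{eq:st}), or an improvement
of~(\ref{eq:lit}), must use a property of $\zeta(s)$ that is destroyed by a
change of size $\exp(-|s|^{\theta})$. Approximations to $\zeta(s)$ that keep
the functional equation were studied by Gauthier and Zeron \cite{GZ}, with a
view to moving zeros off the critical line. The idea of testing a classical
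theorem on a modified zeta function is familiar from \cite{DMV}. Our last
theorem describes the orders that deformations can have.

\begin{theorem}
Assume {\rm (H1)} and~(\ref{eq:hko}), and let $0<\theta<1$. \\
$(i)$ Every $\theta$-deformation satisfies
$|M^{*}(x)|\le(\theta^{-5/4}B+o(1))\sqrt{x}(\log_{3}x)^{5/4}$. \\
$(ii)$ Assume also {\rm (H3)}. Let $g(x)$ be non-decreasing and unbounded,
with $\limsup g(x)(\log_{3}x)^{-5/4}<\theta^{-5/4}B$. Then there is a
$\theta$-deformation whose positive ordinates are linearly independent over
$\mathbb{Q}$ and for which
\[
  \limis \frac{M^{*}(x)}{\sqrt{x}\,g(x)}=\pm1 \ .
\]
$(iii)$ Let $\theta<\beta<1$, and for $\gamma>0$ let $\delta_{\gamma}$ be
independent and uniformly distributed in $[-e^{-\gamma},e^{-\gamma}]$. There
is always a $\theta$-deformation with $\gamma^{*}=\gamma+\delta_{\gamma}$ for
all but $O(T^{\beta})$ of the ordinates up to $T$. With probability one,
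every such deformation satisfies~(\ref{eq:conj}).
\end{theorem}

The heuristic argument for~(\ref{eq:conj}) in \cite{Ng} assumes RH, LI and
moment conjectures, and in addition that the limiting distribution is
approached uniformly enough. Part $(ii)$ shows that, for deformations, the
first three assumptions do not suffice. Part $(iii)$ shows that the
conclusion is nevertheless the typical one.

\section{Proof of Theorem 1}

Sums over $\gamma$ include both signs unless a range is indicated. We put
\[
  \phi(y)=e^{-\frac{y}{2}}M(e^{y}), \qquad
  c_{\gamma}=\frac{1}{\rho\zeta'(\rho)}, \qquad
  A(T)=\sum_{|\gamma|\le T}|c_{\gamma}| ,
\]
and $\ell_{T}(y)=(\log(T(|y|+2)))^{1/2}$, $\ell(y)=\ell_{2}(y)$. By partial
summation,~(\ref{eq:hko}) implies
\begin{equation}
  A(T)\sim B(\log T)^{\frac54} .
  \label{eq:A}
\end{equation}
We begin with some crude consequences of (H1).

\begin{lemma}
Assume {\rm (H1)}. Then $\phi(y)\ll\ell(y)$, RH holds, and the zeros are
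simple. For $\gamma>0$ we have $c_{\gamma}\ll\sqrt{\log\gamma}$, and
$|\gamma-\gamma'|\gg\gamma^{-2}$ for every other ordinate $\gamma'$.
\end{lemma}
\pr The first bound follows by adding (H1) over dyadic intervals.
By~(\ref{eq:mellin}) it gives RH and
\[
  \frac{1}{s\zeta(s)}\ll\eta^{-1}\sqrt{\log(1/\eta)}
  \qquad (\re(s)=\tfrac12+\eta, \ 0<\eta\le\tfrac12).
\]
Take $s=\rho+\eta$ with $\eta=\gamma^{-3}$. Since
$\zeta(s)=\eta\zeta'(\rho)+O(\eta^{2}\gamma^{1/2})$, we obtain
$|\zeta'(\rho)|\gg\gamma^{-1}(\log\gamma)^{-1/2}$ for large $\gamma$. Letting
$\eta\to0$ instead shows that every zero is simple. If
$|\gamma-\gamma'|\le1$, then Taylor's theorem gives
$\zeta'(\rho)\ll|\gamma-\gamma'|\gamma^{1/2}$, and the last claim follows.

We shall need the explicit formula on the whole real line. Let
$\mathrm{Ci}(v)=-\int_{v}^{\infty}t^{-1}\cos t \, dt$.

\begin{lemma}
Assume {\rm (H1)}. As distributions on $\mathbb{R}$,
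$\sum_{\gamma}c_{\gamma}e^{i\gamma y}=\phi(y)+\omega(y)$, where
\[
  \omega(y)=e^{-\frac{y}{2}}\Big(2+\sum_{j\ge1}
  \frac{(-1)^{j}(2\pi e^{-y})^{2j}}{j\,(2j)!\,\zeta(2j+1)}\Big)
  =2e^{-\frac{y}{2}}\sum_{n\ge1}\frac{\mu(n)}{n}
  \mathrm{Ci}\Big(\frac{2\pi e^{-y}}{n}\Big) .
\]
\end{lemma}
\pr For smooth compactly supported $f$, put
$\tilde{f}(s)=\int f(y)e^{(s-1/2)y}dy$. Then
$\int\phi f=\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}
\tilde{f}(s)(s\zeta(s))^{-1}ds$. We move the contour to $-\infty$ as in
Theorem 14.27 of \cite{T}. This is valid whatever the support of $f$, because
$\tilde{f}(s)$ grows at most exponentially in $|\re(s)|$, while $1/\zeta(s)$
decays faster than exponentially on the contours used there. The residues
give the first expression for $\omega$. For the second, expand
$1/\zeta(2j+1)$ as a Dirichlet series and use
\[
  \sum_{j\ge1}\frac{(-1)^{j}v^{2j}}{j\,(2j)!}
  =2(\mathrm{Ci}(v)-\log v-C_{0}), \quad
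  \sum_{n\ge1}\frac{\mu(n)}{n}=0, \quad
  \sum_{n\ge1}\frac{\mu(n)\log n}{n}=-1,
\]
where $C_{0}$ is Euler's constant.

Next we divide the zeros into dyadic blocks. Fix a smooth even function $W$,
non-increasing on $[0,\infty)$, which equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. Put $w(t)=W(t)-W(2t)$ and
\[
  \phi_{T}(y)=\sum_{\gamma}w(\gamma/T)c_{\gamma}e^{i\gamma y} .
\]
Sums over $T$ run through $2,4,8,\ldots$, and $U$ denotes a power of two.
Thus $\sum_{T\le U}w(\gamma/T)=W(\gamma/U)$. Let $k$ and $K$ be the even
Schwartz functions with $\int k(v)e^{-itv}dv=W(t)$ and
$\int K(v)e^{-itv}dv=w(t)$. Write $k_{T}(v)=Tk(Tv)$ and $K_{T}(v)=TK(Tv)$.

We say that $f$ has \emph{oscillation} $\lambda$ if
$f(u)-f(u')\ll\lambda(u)$ whenever $|u-u'|\le1/T$. All the functions
$\lambda$ below satisfy $\lambda(y+v)\ll\lambda(y)(1+|v|)^{2}$. Then
$f(y-v)-f(y)\ll(1+T|v|)^{3}\lambda(y)$, and as $\int K=0$ we have
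\begin{equation}
  f*K_{T}(y)\ll\lambda(y) .
  \label{eq:conv}
\end{equation}
The same holds with $k'$ in place of $K$. The primitive of $K$ is an odd
Schwartz function. Hence a unit step at $y_{0}$, convolved with $K_{T}$, is
$O(m(T(y-y_{0})))$, where $m(v)=\min(|v|,|v|^{-3})$. We put
\[
  \Delta_{T}(y)=\frac{T^{-\frac{1}{10}}}{(1+|y|)^{2}}
  +\sum_{\pm}\sum_{n\le T}n^{-\frac13}m(T(y\pm\log n)) .
\]
Note that $\sum_{T\ge n}m(Tv)\ll\min(1,|nv|^{-3})$. After summing over $T$,
the integers $n$ with $|\log n-|y||\le1$ therefore contribute
$O(e^{-|y|/3})$, and the others contribute $O((1+|y|)^{-3})$. It follows that
\begin{equation}
  \sum_{T}\Delta_{T}(y)\ll(1+|y|)^{-2} .
  \label{eq:delta}
\end{equation}

\begin{lemma}
Assume {\rm (H1)}. For $T\ge2$ and $y\ge0$,
\begin{gather}
  \phi_{T}(y)\ll T^{-\frac12}\ell_{T}(y)+\Delta_{T}(y) ,
  \label{eq:block} \\
  \sum_{\gamma}W(\gamma/T)c_{\gamma}e^{i\gamma y}
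  =\phi*k_{T}(y)+O(e^{-\frac{y}{2}}+T^{-1}) .
  \label{eq:smooth}
\end{gather}
\end{lemma}
\pr Let $\chi$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on
$(-\infty,-2]$. The series in Lemma 2 is a tempered distribution. It differs
from $\phi+\chi\omega$ by a tempered distribution supported in
$(-\infty,-1]$, whose convolutions with $k_{T}$ and $K_{T}$ are $O(1/T)$
uniformly for $y\ge0$. The function $\chi\omega$ has a bounded derivative and
is $O(e^{-y/2})$. This proves~(\ref{eq:smooth}), and it shows that
$\phi_{T}(y)=\phi*K_{T}(y)+O(1/T)$.

Subtract from $\phi$ a step of height $\mu(n)/\sqrt{n}$ at $\log n$, for each
$n\le T$, and call the result $f$. The steps contribute $O(\Delta_{T}(y))$ to
$\phi*K_{T}(y)$. We claim that $f$ has oscillation
\begin{equation}
  T^{-\frac12}\ell_{T}(u)+T^{-\frac{1}{10}}(1+|u|)^{-2} ,
  \label{eq:osc}
\end{equation}
which by~(\ref{eq:conv}) proves~(\ref{eq:block}). For $u\le\log T$ the
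function $f$ is continuous, with derivative $-\phi/2\ll\ell(u)$. For
$x=e^{u}\ge T$ it suffices to bound $x^{-1/2}(M(x+h)-M(x))$ when
$0\le h\le2x/T$. If $h\ge\sqrt{x}$, then (H1) gives the first term
of~(\ref{eq:osc}). If $h<\sqrt{x}$ we may suppose that $x\ge9$, and we apply
(H1) to $(x,x+3\sqrt{x}]$ and to $(x+h,x+3\sqrt{x}]$. The resulting bound
$x^{-1/4}\log x$ is dominated by the second term.

Letting $T\to\infty$ in~(\ref{eq:smooth}), we find that
\begin{equation}
  \phi(y)=\sum_{T}\phi_{T}(y)+O(e^{-\frac{y}{2}})
  \qquad (y>0, \ e^{y}\notin\mathbb{Z}).
  \label{eq:sum}
\end{equation}

\noindent {\it Proof of Theorem 1.} $(i)$ Write
$\|f\|_{Y}^{2}=\frac1Y\int_{0}^{Y}|f|^{2}$. Lemma 1 gives
$A(T)\ll T^{3/2}$. On expanding the square we obtain
\begin{equation}
  \|\phi_{T}\|_{Y}^{2}=\sum_{\gamma}w(\gamma/T)^{2}|c_{\gamma}|^{2}
  +O(T^{5}/Y) .
  \label{eq:mean}
\end{equation}
For $Y=T^{8}$ the left side is $O(T^{-1}\log T)$, by~(\ref{eq:block})
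and~(\ref{eq:delta}). Since $w(t)+w(t/2)=1$ on $[1,2]$, we deduce that
\begin{equation}
  \sum_{T\le\gamma\le2T}|c_{\gamma}|^{2}\ll\frac{\log T}{T} \ , \qquad
  A(T)\ll(\log T)^{2} .
  \label{eq:l2}
\end{equation}
Here the second bound follows from the first by Cauchy-Schwarz. The first
gives $J_{-1}(T)\ll T\log T$.

$(ii)$ For $T\le Y^{1/8}$ we have $\|\phi_{T}\|_{Y}\ll T^{-1/3}$,
by~(\ref{eq:mean}) and~(\ref{eq:l2}). By~(\ref{eq:block})
and~(\ref{eq:delta}), the norm of $\sum_{T>Y^{1/8}}|\phi_{T}|$ tends to zero
as $Y\to\infty$. Hence~(\ref{eq:sum}) gives
\[
  \limsup_{Y\to\infty}\Big\|\phi-\sum_{T\le U}\phi_{T}\Big\|_{Y}
  \ll U^{-\frac13} .
\]
So $\phi$ is a limit of trigonometric polynomials in mean square. Such a
function has a limiting distribution (\cite{ANS}, or \cite{Ng} Section 3).
Its mean square is the limit of theirs, namely $\sum|c_{\gamma}|^{2}$.

$(iii)$ and $(iv)$ By~(\ref{eq:delta}),~(\ref{eq:block}) and~(\ref{eq:sum}),
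as $y\to\infty$,
\begin{equation}
  \phi(y)=\sum_{\gamma}W(\gamma/U)c_{\gamma}e^{i\gamma y}+o(1)
  \qquad\mbox{for } U\ge(\log y)^{1+\epsilon} .
  \label{eq:trunc}
\end{equation}
By right-continuity this holds also when $e^{y}$ is an integer. Thus
$|\phi(y)|\le A(4(\log y)^{1+\epsilon})+o(1)$. We conclude by
applying~(\ref{eq:l2}), or by applying~(\ref{eq:A}) and letting
$\epsilon\to0$.

\section{Proof of Theorem 2}

We first express (H2) in terms of the zeros. Put
\[
  \tilde{\phi}(y)=\frac{e^{y}-\psi(e^{y})}{e^{y/2}}, \quad
  \tilde{\phi}_{T}(y)=\sum_{\gamma}w(\gamma/T)\frac{e^{i\gamma y}}{\rho},
  \quad
  Z_{T}(y)=\sum_{\gamma}W(\gamma/T)e^{i\gamma y} .
\]
Part $(ii)$ of the following lemma is needed only in Section 4.

\begin{lemma}
Assume {\rm (H2)}, and let $T\ge2$ be real. \\
$(i)$ For $|y|\ge T$ we have $Z_{T}(y)\ll(T\log T\log|y|)^{1/2}$. \\
$(ii)$ For all real $y$,
\[
  \tilde{\phi}_{T}(y)\ll
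  \big(T^{-\frac12}\ell_{T}(y)+m(Ty)\big)\log T+\Delta_{T}(y) .
\]
Moreover $\tilde{\phi}(y)=\sum_{T}\tilde{\phi}_{T}(y)+O(1)$ for $y\ge1$,
$e^{y}\notin\mathbb{Z}$.
\end{lemma}
\pr Hypothesis (H2) gives $\psi(x)-x\ll\sqrt{x\log_{2}x}$, and hence RH. The
series $\Phi(y)=\sum e^{i\gamma y}/\rho$ converges locally in $L^{2}$. With
$X=e^{|y|}$, the classical explicit formulae (\cite{In0} Chapter IV) state
that, away from prime powers $X$,
\[
  \Phi(y)=
  \begin{cases}
  X^{-\frac12}\big(X-\psi(X)-\log2\pi-\frac12\log(1-X^{-2})\big), & y>0, \\[4pt]
  X^{\frac12}\Big(\sum_{n\le X}\frac{\Lambda(n)}{n}-\log X+C_{0}+\frac1X
  -\frac12\log\frac{X+1}{X-1}\Big), & y<0 .
  \end{cases}
\]
By partial summation $\Phi(y)\ll\ell(y)$ for $|y|\ge1$. The last assertion of
the lemma follows from the first formula.

Let $b(y)=\mathrm{sgn}(y)(c-\frac12\log|y|)$, with $c$ chosen so that
$\Phi-b$ is continuous at $0$. Near $0$ the derivative of $\Phi-b$ is
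$O(\log(1/|y|))$. The function $\Phi$ has jumps $-\Lambda(n)/\sqrt{n}$ at
$\pm\log n$. Subtract from $\Phi-b$ the corresponding steps with $n\le T$,
and call the result $f$. Then $f$ has oscillation
\[
  T^{-\frac12}(\log T)^{\frac12}\ell_{T}(u)+T^{-\frac{1}{10}}(1+|u|)^{-2} .
\]
Indeed, for $\frac12\le|u|\le\log T$ its derivative is $O(e^{|u|/2})$. For
$|u|\ge\log T$ we apply (H2) exactly as (H1) was applied in Lemma 3, after a
partial summation if $u<0$.

The function $b*K$ is odd. It is a Schwartz function, because the Fourier
transform of $b$ is smooth on the support of $w$. Since
$b(v/T)=b(v)+\frac12\mathrm{sgn}(v)\log T$, we get
$b*K_{T}(y)\ll m(Ty)\log T$. Part $(ii)$ now follows from~(\ref{eq:conv}).

For $(i)$, note that $Z_{T}=\frac12\Phi*k_{T}+(\Phi*k_{T})'$. When $|y|\ge T$
the first term is $O(\ell(y))$. In the second, $b$ and the steps contribute
$O(1)$, and by~(\ref{eq:conv}) the contribution of $f$ is $O(T)$ times its
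oscillation.

The next lemma is our substitute for linear independence.

\begin{lemma}
Assume {\rm (H2)}, and let $T$ be large. Let $\mathcal{S}$ be a set of
$n\ge T$ distinct ordinates in $(T/\log T,T]$, and let $\mathcal{K}_{0}$ be a
set of ordinates in $(0,T(\log T)^{-5}]$. There is a set
$\mathcal{K}\subset\mathcal{S}$ with
\[
  |\mathcal{K}|\gg\frac{n^{2}}{T\log T\,(\log_{2}T)^{2}}
\]
such that
$|\sum_{\gamma\in\mathcal{K}\cup\mathcal{K}_{0}}e_{\gamma}\gamma|\ge e^{-T^{2}}$
whenever the $e_{\gamma}\in\{0,\pm1\}$ are not all zero on $\mathcal{K}$.
\end{lemma}
\pr Put $L=\log_{2}T$. Define $Y$ by $\log Y=\kappa n^{2}/(T\log T)$, where
$\kappa$ is a small constant. Then $\kappa T/\log T\le\log Y\le n\le T^{2}$.
Let $\mathcal{N}$ be the least number of intervals of length $1/Y$ that cover
the $2^{n}$ subset sums of $\mathcal{S}$. We estimate $\mathcal{N}$ in two
ways.

Write $\langle f\rangle=\frac1Y\int_{-Y}^{Y}f(y)(1-|y|/Y)\,dy$. Then
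$\langle e^{ity}\rangle\ge0$ for all $t$, and
$\langle e^{ity}\rangle\ge\frac12$ for $|t|\le1/Y$. Consider
\[
  R(y)=\prod_{\gamma\in\mathcal{S}}\frac{1+\cos\gamma y}{2}
  =4^{-n}\Big|\prod_{\gamma\in\mathcal{S}}(1+e^{i\gamma y})\Big|^{2} .
\]
By Cauchy-Schwarz, at least $4^{n}/\mathcal{N}$ pairs of subsets have sums in
a common interval. So $\langle R\rangle\ge1/(2\mathcal{N})$.

Since $R$ has non-negative coefficients, $\langle Re^{i\gamma y}\rangle\ge0$
for every $\gamma$. For $\gamma\in\mathcal{S}$ the identity
\[
  (1+\cos v)\cos v=\tfrac12(1+\cos v)+\tfrac12(\cos v+\cos2v)
\]
gives $\langle R\cos\gamma y\rangle\ge\frac12\langle R\rangle$. Therefore
$\langle RZ_{T}\rangle\ge n\langle R\rangle$. If $\kappa$ is small enough,
Lemma 4$(i)$ gives $|Z_{T}(y)|\le n/2$ for $T\le|y|\le Y$. The range
$|y|\le T$ contributes $O(T^{2}Y^{-1}\log T)$ to $\langle RZ_{T}\rangle$.
Hence $\langle R\rangle\ll T^{2}/Y$, and
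\begin{equation}
  \mathcal{N}\gg Y/T^{2} .
  \label{eq:cover}
\end{equation}

Call $\mathcal{K}\subset\mathcal{S}$ \emph{free} if
$|\sum_{\mathcal{K}\cup\mathcal{K}_{0}}e_{\gamma}\gamma|\ge1/Y$ for all
$e_{\gamma}$ as in the statement. Suppose that no free set has more than
$d=\lfloor L^{-2}\log Y\rfloor$ elements. Consider a sum
$\sum_{\mathcal{S}}m_{\gamma}\gamma$ with integers $m_{\gamma}\ge0$ and
$\sum m_{\gamma}\le n$. If its support is not free, choose $e_{\gamma}$
witnessing this, with the overall sign fixed so that
$\sum_{\mathcal{S}}e_{\gamma}\ge0$. Then $e_{\gamma}=1$ for some
$\gamma\in\mathcal{S}$. Let $t$ be the least $m_{\gamma}$ among these
$\gamma$, and replace each $m_{\gamma}$ by $m_{\gamma}-te_{\gamma}$. The
coefficients stay non-negative, their total does not increase, and the
support shrinks. The value of the sum changes by
$t\sum_{\mathcal{K}_{0}}e_{\gamma}\gamma$, with an error of at most $n/Y$.
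After at most $n$ steps the support is free.

It follows that every subset sum of $\mathcal{S}$ is within $n^{2}/Y$ of a
number
\[
  \sum_{\gamma\in\mathcal{S}}m_{\gamma}\gamma
  +\sum_{\gamma\in\mathcal{K}_{0}}l_{\gamma}\gamma ,
\]
where $m_{\gamma}\ge0$, $\sum m_{\gamma}\le n$, at most $d$ of the
$m_{\gamma}$ are non-zero, and the $l_{\gamma}$ are integers with
$|l_{\gamma}|\le n^{2}$. Since $n/d\ll L^{2}\log T$ and
$|\mathcal{K}_{0}|\le T(\log T)^{-4}$, we obtain
\[
  \mathcal{N}\le\binom{n}{d}\binom{n+d}{d}(2n^{2}+1)^{|\mathcal{K}_{0}|+1}
  =\exp\big(O(dL+T(\log T)^{-3})\big)=Y^{o(1)} .
\]
This contradicts~(\ref{eq:cover}). So some free set has more than $d$
elements, as required.

Ordinates outside $\mathcal{K}$ may well be combinations of those in
$\mathcal{K}$, and they could cancel their contribution to $M(x)$. The
following lemma shows that this costs very little.

\begin{lemma}
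Assume {\rm (H1)}. Let $T$ be large and $Y=e^{2T^{2}}$. Let $\mathcal{K}$ be
a set of ordinates in $(0,T]$ such that
$|\sum_{\mathcal{K}}e_{\gamma}\gamma|\ge e^{-T^{2}}$ whenever the
$e_{\gamma}\in\{0,\pm1\}$ are not all zero. Then
\[
  \sum_{\gamma\in\mathcal{K}}|c_{\gamma}|
  \ll\Big(1+\max_{0\le y\le3Y}|\phi(y)|\Big)\log_{2}T .
\]
\end{lemma}
\pr Let $f(y)=\sum W(\gamma/T)c_{\gamma}e^{i\gamma y}$, and let $H$ be the
maximum of $|f|$ on $[0,2Y]$. By~(\ref{eq:smooth}) and Lemma 1 we have
$H\ll1+\max_{[0,3Y]}|\phi|$. Define $\langle\cdot\rangle$ as in Lemma 5, with
the present $Y$, and put
\[
  R_{z}(y)=\prod_{\gamma\in\mathcal{K}}
  \big(1+z\cos(\gamma y+\arg c_{\gamma})\big), \qquad
  p(z)=\langle R_{z}(y+Y)f(y+Y)\rangle .
\]
Put also $R^{+}(y)=\prod_{\mathcal{K}}(1+\cos\gamma y)$. We have
$\langle e^{ity}\rangle\ll(tY)^{-2}$. So for $|z|\le1$ both
$\langle R_{z}(y+Y)\rangle$ and $\langle R^{+}\rangle$ equal
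$1+O(3^{N(T)}e^{-2T^{2}})$. For real $z\in[-1,1]$ we have $R_{z}\ge0$, and
hence $|p(z)|\le2H$. For complex $z$ with $|z|\le1$, comparison term by term
gives
\[
  |\langle R_{z}(y+Y)e^{i\gamma(y+Y)}\rangle|
  \le\langle R^{+}e^{i\gamma y}\rangle\le\langle R^{+}\rangle\le2 ,
\]
so that $|p(z)|\le2A(2T)$. Finally, the spacing bound of Lemma 1 gives
$p'(0)=\sum_{\mathcal{K}}|c_{\gamma}|+o(1)$.

Let $p_{j}$ be the Taylor polynomial of $p$ of degree
$j=\lceil4\log_{2}T\rceil$. By Cauchy's estimate and~(\ref{eq:l2}), we have
$|p_{j}|\le2H+2^{1-j}A(2T)\ll H+1$ on $[-\frac12,\frac12]$. Bernstein's
inequality now gives $|p'(0)|=|p_{j}'(0)|\ll j(H+1)$.

\medskip
\noindent {\it Proof of Theorem 2.} The upper bound is Theorem 1$(iii)$. For
the lower bound let $T$ be large and $L=\log_{2}T$. By~(\ref{eq:hlz}),
\[
  \sum_{0<\gamma\le T}|\zeta'(\rho)|^{-\frac12}\gg T(\log T)^{\frac{9}{16}} .
\]
By H\"{o}lder's inequality and Theorem 1$(i)$, the zeros with
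$\gamma\le T/\log T$ contribute $O(T)$. Those with $|\zeta'(\rho)|\ge\log T$
contribute $O(T\sqrt{\log T})$. Those with $|\zeta'(\rho)|\le1/\log T$
contribute at most $J_{-1}(T)(\log T)^{-3/2}\ll T$. We divide the remaining
zeros into $O(L)$ classes according to the size of $|\zeta'(\rho)|$. We find
a number $v\le\log T$ and a set $\mathcal{S}$ of $n$ ordinates in
$(T/\log T,T]$ with
\[
  v\le|\zeta'(\rho)|^{-1}\le2v \quad (\gamma\in\mathcal{S}), \qquad
  n\sqrt{v}\gg T(\log T)^{\frac{9}{16}}L^{-1} .
\]
In particular $n\ge T$. Whatever $\mathcal{K}_{0}$ may be, the set
$\mathcal{K}$ of Lemma 5 satisfies
\begin{equation}
  \sum_{\gamma\in\mathcal{K}}|c_{\gamma}|
  \gg\frac{n^{2}}{TL^{2}\log T}\cdot\frac{v}{T}
  \gg(\log T)^{\frac18}L^{-4} .
  \label{eq:gain}
\end{equation}

We apply this in turn at the heights $T_{i}=T(\log T)^{-5(I-i)}$, for
$1\le i\le I$, where $I=\lfloor\log T/(10L)\rfloor$. These heights lie in
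$[\sqrt{T},T]$. At each step we take $\mathcal{K}_{0}$ to be the union of the
sets already chosen. The union of all $I$ sets satisfies the hypothesis of
Lemma 6, as one sees by looking at the last set on which the $e_{\gamma}$ are
not all zero. By~(\ref{eq:gain}) the sum of $|c_{\gamma}|$ over this union is
$\gg(\log T)^{9/8}L^{-5}$. Therefore
\[
  \max_{0\le y\le3\exp(2T^{2})}|\phi(y)|\gg(\log T)^{\frac98}L^{-6} .
\]
Choosing $T$ so that $3\exp(2T^{2})=\log X$ completes the proof.

\section{Proofs of Theorems 3 and 4}

We assume (H1) throughout this section. Let $D_{\gamma}$ be the disc of
radius $c_{1}\gamma^{-2}$ about $\rho$. By Lemma 1 we may fix $c_{1}>0$ so
small that these discs remain disjoint when their radii are doubled. We write
$\phi^{*}$ and $\tilde{\phi}^{*}$ for the functions $\phi$ and
$\tilde{\phi}$ formed with $M^{*}$ and $\psi^{*}$. Whenever the positive
ordinates are moved, the negative ones are moved symmetrically.

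\subsection{Deformations with prescribed zeros}

We first show that, up to a bounded error, a deformation acts only on the
frequencies in the explicit formulae.

\begin{lemma}
Let $\zeta^{*}$ be a $\theta$-deformation. For large $\gamma$ it has exactly
one zero $\rho^{*}=\frac12+i\gamma^{*}$ in $D_{\gamma}$, and both
$\gamma^{*}-\gamma$ and $\zeta^{*\prime}(\rho^{*})-\zeta'(\rho)$ are
$O(\exp(-\gamma^{\theta}/2))$. Put $\gamma^{*}=\gamma$ for the remaining
$\gamma$. Then for $y\ge0$
\begin{equation}
\begin{split}
  \phi^{*}(y) & =\phi(y)+\sum_{\gamma}c_{\gamma}
  (e^{i\gamma^{*}y}-e^{i\gamma y})+O(1) , \\
  \tilde{\phi}^{*}(y) & =\tilde{\phi}(y)+\sum_{\gamma}\rho^{-1}
  (e^{i\gamma^{*}y}-e^{i\gamma y})+O(1) .
\end{split}
\label{eq:compare}
\end{equation}
\end{lemma}
\pr Let $s=\sigma+it$ with $\frac14\le\sigma\le2$ and $t$ large. By (a), (b)
and Cauchy's estimate, $\zeta^{*}-\zeta$ and its derivative are
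$O(\exp(-t^{\theta}))$. Theorem 9.6(B) of \cite{T} states that
$\log\zeta(s)=\sum_{|t-\gamma|\le1}\log(s-\rho)+O(\log t)$. Hence
$|\zeta(s)|\ge\exp(-O(\log^{2}t))$ outside the discs, and
$|\zeta(s)|\ge|s-\rho|\exp(-O(\log^{2}t))$ in $D_{\gamma}$. Rouch\'{e}'s
theorem gives the statements about $\rho^{*}$, and we see that $\zeta^{*}$
has only finitely many other non-trivial zeros. Outside the discs, the
bracketed factors in the definitions of $M^{*}$ and $\psi^{*}$ are
$O(\exp(-t^{\theta}/2))$. We move the contours to $\sigma=\frac14$, where the
integrals are $O(x^{1/4})$. The residues give~(\ref{eq:compare}), because the
changes in the coefficients $c_{\gamma}$ and $\rho^{-1}$ are absolutely
summable.

Moving the zeros arbitrarily will not in general produce a function
satisfying (b). We correct this by leaving a sparse set of zeros free. The
following standard estimate is required.

\begin{lemma}
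Let $0<\beta<1$. Let $\mathcal{F}$ be a set of real numbers $\lambda\ge3$, at
mutual distances at least $4$, with counting function $t^{\beta}+O(1)$. Put
$G(z)=\prod_{\lambda\in\mathcal{F}}(1-z^{2}/\lambda^{2})$ and
$d(z)=\min(1,\mathrm{dist}(z,\pm\mathcal{F}))$. There are positive constants
$c_{2},c_{3}$ such that
\[
  d(z)\exp(c_{2}|z|^{\beta})\ll|G(z)|\le\exp(c_{3}|z|^{\beta}) .
\]
\end{lemma}
\pr The upper bound follows by partial summation. For the lower bound we may
assume that $r=|z|\ge2$. At most one $\lambda$ has $|\lambda-r|<2$, and its
factor has modulus at least $d(z)/\lambda$. Let $n(t)$ count the other
elements of $\mathcal{F}$. Their contribution to $\log|G(z)|$ is at least
\[
  \int_{0}^{\infty}\log\Big|1-\frac{r^{2}}{t^{2}}\Big| \, dn(t)
  =\mathrm{p.v.}\int_{0}^{\infty}\frac{2r^{2}n(t)}{t(r^{2}-t^{2})} \, dt .
\]
With $t^{\beta}$ in place of $n(t)$ the last integral equals
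$\pi\cot(\pi\beta/2)r^{\beta}$, and the cotangent is positive. The difference
$n(t)-t^{\beta}$ is $O(\min(1,t^{\beta}))$, and it has a bounded derivative
for $|t-r|\le1$. It therefore contributes $O(\log r)$.

\begin{lemma}
Let $0<\theta<\beta<\alpha<1$. Suppose that real numbers
$\gamma^{\sharp}=\gamma+o(\exp(-\gamma^{\alpha}))$ are given for $\gamma>0$.
There is a $\theta$-deformation with $\gamma^{*}=\gamma^{\sharp}$ for all but
$O(T^{\beta})$ of the ordinates up to $T$. If the $\gamma^{\sharp}$ are
linearly independent over $\mathbb{Q}$, then it may be chosen with linearly
independent positive ordinates. For any such
deformation,~(\ref{eq:compare}) holds with $\gamma^{\sharp}$ in place of
$\gamma^{*}$.
\end{lemma}
\pr By~(\ref{eq:l2}) and Cauchy-Schwarz, $|c_{\gamma}|+|\rho|^{-1}$ is
summable over any set with $O(T^{\beta})$ elements up to $T$. This proves the
last statement.

Let $\eta>0$ be small. After altering finitely many $\gamma^{\sharp}$, which
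can be done without losing linear independence, we may assume that
$|\gamma^{\sharp}-\gamma|\le\eta\exp(-\gamma^{\alpha})$ for all $\gamma>0$.
We use the variable $z$, where $s=\frac12+iz$. Let $\mathcal{F}$ consist of
the least ordinate exceeding $j^{1/\beta}$, for each large integer $j$. The
gaps between ordinates are bounded, so Lemma 8 applies. Put
\[
  Q(z)=\prod_{\gamma>0, \ \gamma\notin\mathcal{F}}
  \frac{z^{2}-\gamma^{2}}{z^{2}-(\gamma^{\sharp})^{2}} \ .
\]
Outside $D_{\pm\gamma}$ the factor belonging to $\gamma$ is
$1+O(\eta\gamma^{2}\exp(-\gamma^{\alpha}))$. Thus $Q=1+O(\eta)$ outside the
discs. The polar part of $GQ$ at $\pm\gamma^{\sharp}$ is
$b_{\gamma}/(z^{2}-(\gamma^{\sharp})^{2})$, where $b_{\gamma}$ is real and
\[
  b_{\gamma}\ll\gamma\,|\gamma^{\sharp}-\gamma|\,|G(\gamma^{\sharp})|
  \ll\eta\exp(-\gamma^{\alpha}/2) .
\]
The sum $P(z)$ of these polar parts is $O(\eta)$ outside the discs. Let
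$E(z)=\sum_{j\ge0}e_{j}z^{2j}$ have real coefficients with
$|e_{j}|\le\eta e^{-j^{2}}$, so that $E(z)\ll\eta\exp(\log^{2}(|z|+2))$. The
function $G^{*}=GQ-P+E$ is entire, even, and real on the real axis. We define
\[
  \zeta^{*}(s)=\zeta(s)\frac{G^{*}(z)}{G(z)Q(z)}
  =\zeta(s)\Big(1+\frac{E(z)-P(z)}{G(z)Q(z)}\Big) .
\]
The zeros of $GQ$ are simple and are zeros of $\zeta$, so (a) holds. Outside
the discs, Lemma 8 gives
$\zeta^{*}/\zeta-1\ll\eta\exp(-\frac12c_{2}|z|^{\beta})$. This proves (b)
there, and the maximum principle extends it to the discs. If $\eta$ is small,
Rouch\'{e}'s theorem shows that $\zeta^{*}$ has exactly one zero in each disc
and no other non-trivial zeros. By symmetry these lie on the critical line,
which is (c). For $\gamma\notin\mathcal{F}$ the function $\zeta/(GQ)$
vanishes at $z=\gamma^{\sharp}$, so this is the zero in $D_{\gamma}$.

It remains to secure linear independence. For $\lambda\in\mathcal{F}$ the new
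ordinate $\lambda^{*}$ is a simple zero of $G^{*}$, and
$\partial\lambda^{*}/\partial e_{j}
=-(\lambda^{*})^{2j}/G^{*\prime}(\lambda^{*})$. For distinct
$\lambda_{1},\ldots,\lambda_{r}$, the Jacobian of
$(\lambda_{1}^{*},\ldots,\lambda_{r}^{*})$ with respect to
$(e_{0},\ldots,e_{r-1})$ is thus a non-zero multiple of a Vandermonde
determinant. Choose the $e_{j}$ independently and uniformly in their ranges.
Then each rational relation involving some $\lambda^{*}$ has probability
zero, and there are only countably many such relations.

\subsection{Rational ordinates}

We shall replace the ordinates in each dyadic block by rational numbers with
a common denominator. The block then becomes periodic, and just before each
multiple of the period it repeats its behaviour at negative $y$. This is the
reason for (H3).

\begin{lemma}
Assume {\rm (H3)}. For $T\ge2$ and all real $y$,
\[
  \phi_{T}(y)\ll T^{-\frac12+\epsilon}\ell(y)+\Delta_{T}(y) .
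\]
\end{lemma}
\pr The treatment of $\phi*K_{T}$ in Lemma 3 is valid for all real $y$. So it
suffices to show that $\omega(y)\ll\ell(y)$ and that $\omega$ has oscillation
$T^{-1/2+\epsilon}\ell$. Put $X=e^{-y}$. For $N=1,2,4,\ldots$, let
$\omega_{N}$ be the part of the second series in Lemma 2 with $N/2<n\le N$,
and put $\tau=X/N$. Then
\[
  \omega_{N}'(y)=-\tfrac12\omega_{N}(y)
  -2X^{\frac12}\sum_{N/2<n\le N}\frac{\mu(n)}{n}\cos\frac{2\pi X}{n} \ .
\]
We have $\mathrm{Ci}(v)=\re(e^{iv}r(v))$, where
$r(v)=-i\int_{0}^{\infty}e^{-t}(v+it)^{-1}dt$ satisfies $r(v)\ll v^{-1}$ and
$r'(v)\ll v^{-2}$. For $\tau\ge1$, partial summation and (H3) therefore give
\[
  \omega_{N}(y)\ll\tau^{-\frac12+\epsilon}\ell(y), \qquad
  \omega_{N}'(y)\ll\tau^{\frac12+\epsilon}\ell(y) .
\]
For $\tau<1$ the weights $\mathrm{Ci}(2\pi X/n)$ and $\cos(2\pi X/n)$ have
size and variation $O(\log(2/\tau))$. Then (H3) with $\xi=0$ shows that
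$\omega_{N}$ and $\omega_{N}'$ are $O(\tau^{1/3}\ell(y))$. Summing over $N$
gives $\omega\ll\ell$. For the oscillation we use the bound for $\omega_{N}'$
when $\tau\le T$, and the bound for $\omega_{N}$ when $\tau>T$.

Fix $\alpha\in(0,1)$, and put $\nu=(1-\alpha)/4$ and
$q_{T}=\lceil\exp(4T^{\alpha})\rceil$. For each $\gamma>0$ we make the
following choices independently. First we select a power of two $T(\gamma)$,
giving $T$ the probability $w(\gamma/T)$. Then, with $q=q_{T(\gamma)}$, we
select an integer $m_{\gamma}$ uniformly from $[-q,q]$, and we set
\[
  \gamma^{\circ}=\frac{\lfloor q^{2}\gamma\rfloor+m_{\gamma}}{q^{2}} \ .
\]
Since $\gamma/2<T(\gamma)<2\gamma$, we have
$|\gamma^{\circ}-\gamma|\le2\exp(-2\gamma^{\alpha})$. Put
$T(-\gamma)=T(\gamma)$. The function
\[
  F_{T}(y)=\sum_{T(\gamma)=T}c_{\gamma}e^{i\gamma^{\circ}y}
\]
has period $2\pi q_{T}^{2}$. We define $\tilde{F}_{T}$ in the same way with
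$\rho^{-1}$ in place of $c_{\gamma}$. The period is $\exp(O(T^{\alpha}))$,
and the argument of Salem and Zygmund \cite{SZ} shows that this is too short
for new large values to appear.

\begin{lemma}
With probability one: \\
$(i)$ $|F_{T}(u)|\le|\phi_{T}(u)|+O(T^{-\nu})$ for all $T$ and
$|u|\le\pi q_{T}^{2}$; \\
$(ii)$ for almost all $y$,
\[
  \sum_{T}\big(F_{T}(y)-\phi_{T}(y)\big)
  =\sum_{\gamma}c_{\gamma}(e^{i\gamma^{\circ}y}-e^{i\gamma y}) .
\]
The same statements hold for $\tilde{F}_{T}$, $\tilde{\phi}_{T}$ and
$\rho^{-1}$.
\end{lemma}
\pr We use only the bounds~(\ref{eq:l2}), which also hold for $\rho^{-1}$.

$(i)$ Let $q=q_{T}$, and let $D(u)$ be the mean of $e^{iju/q^{2}}$ over the
integers $|j|\le q$. Then $D$ is real, $|D|\le1$, and $|uD(u)|\le2q$ for
$|u|\le\pi q^{2}$. As $\lfloor q^{2}\gamma\rfloor/q^{2}$ is within $q^{-2}$
of $\gamma$, in this range
\[
  \mathbb{E}F_{T}(u)=D(u)\phi_{T}(u)+O(A(2T)/q) .
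\]
Now $F_{T}(u)$ is a sum of independent real terms, indexed by
$\gamma\in(T/2,2T)$ and bounded by $2|c_{\gamma}|$. Hoeffding's inequality
\cite{Ho} and~(\ref{eq:l2}) give
\[
  \mathbb{P}\big(|F_{T}(u)-\mathbb{E}F_{T}(u)|>T^{-\nu}\big)
  \le2\exp(-c_{4}T^{1-2\nu}/\log T)
\]
with $c_{4}>0$. We apply this at the $\exp(O(T^{\alpha}))$ multiples of
$T^{-3}$ in $[-\pi q^{2},\pi q^{2}]$. Since $1-2\nu>\alpha$, the total
probability is summable over $T$. The derivatives of $F_{T}$ and $\phi_{T}$
are $O(T^{2})$, so $(i)$ follows from the Borel-Cantelli lemma.

$(ii)$ The sum over $T\le U$ on the left equals
\[
  \sum_{T(\gamma)\le U}c_{\gamma}(e^{i\gamma^{\circ}y}-e^{i\gamma y})
  +\sum_{U<|\gamma|<2U}c_{\gamma}e^{i\gamma y}
  \big(1_{T(\gamma)\le U}-W(\gamma/U)\big) .
\]
The first sum converges absolutely as $U\to\infty$. The second has mean zero
and variance $O(U^{-1}\log U)$, so for fixed $y$ it tends to zero almost
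surely. Fubini's theorem completes the proof.

\medskip
\noindent {\it Proof of Theorem 3.} Take $\alpha\in(\theta,1)$, and fix
numbers $\gamma^{\circ}$ for which the conclusions of Lemma 11 hold. Given
$y$, let $u_{T}$ be its residue modulo $2\pi q_{T}^{2}$ in
$(-\pi q_{T}^{2},\pi q_{T}^{2}]$. Then $\ell(u_{T})\ll T^{\alpha/2}$, and
Lemmas 10 and 11 give
\[
  |F_{T}(y)|=|F_{T}(u_{T})|\ll T^{-\nu}+\Delta_{T}(u_{T}) .
\]
All the $u_{T}$ lie in $y+2\pi\mathbb{Z}$. Hence, by~(\ref{eq:delta}),
\begin{equation}
  \sum_{T}|F_{T}(y)|\ll1+\sum_{u\in y+2\pi\mathbb{Z}}\sum_{T}\Delta_{T}(u)
  \ll1
  \label{eq:bdd}
\end{equation}
uniformly in $y$. By~(\ref{eq:sum}) and Lemma 11$(ii)$, for almost all $y>0$,
\begin{equation}
  \phi(y)+\sum_{\gamma}c_{\gamma}(e^{i\gamma^{\circ}y}-e^{i\gamma y})
  =\sum_{T}F_{T}(y)+O(1) .
  \label{eq:circ}
\end{equation}
We apply Lemma 9 with $\gamma^{\sharp}=\gamma^{\circ}$. The resulting
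$\phi^{*}$ is bounded almost everywhere, and hence everywhere by
right-continuity.

Now assume (H2). By Lemmas 4$(ii)$ and 11, the same deformation satisfies
$\tilde{\phi}^{*}=\sum_{T}\tilde{F}_{T}+O(1)$ for almost all $y\ge3$, and
\[
  \tilde{F}_{T}(y)\ll T^{-\nu}+\Delta_{T}(u_{T})+m(Tu_{T})\log T .
\]
If $\pi q_{T}^{2}\ge y$ then $u_{T}=y$, and these $T$ contribute $O(1)$. For
the other $T$ we have $\log T\ll\log_{2}y$. Since $m(Tu)\le\Delta_{T}(u)$,
the estimate in~(\ref{eq:bdd}) gives $\tilde{\phi}^{*}(y)\ll\log_{2}y$, which
is the stated bound for $\psi^{*}$.

\subsection{Prescribed and typical orders}

\noindent {\it Proof of Theorem 4.} $(i)$ Let $U$ be the least power of two
exceeding $(\log y)^{(1+\epsilon)/\theta}$. By Lemma 7 the terms
of~(\ref{eq:compare}) with $|\gamma|\ge U$ have total size
$\ll y\sum_{\gamma\ge U}|c_{\gamma}|\exp(-\gamma^{\theta}/2)=o(1)$. Together
with~(\ref{eq:trunc}) this gives
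\begin{equation}
  \phi^{*}(y)=\sum_{\gamma}W(\gamma/U)c_{\gamma}e^{i\gamma^{*}y}+O(1) .
  \label{eq:trunc2}
\end{equation}
Thus $|\phi^{*}(y)|\le A(2U)+O(1)$, and we apply~(\ref{eq:A}).

$(ii)$ Choose $\theta<\alpha<\alpha'<1$ such that
$\limsup g(x)(\log_{3}x)^{-5/4}<(\alpha')^{-5/4}B$, and let $\gamma^{\circ}$
be as in the proof of Theorem 3. Write $g_{1}(y)=g(e^{y})$ and
\[
  A^{\circ}(U)=\sum_{T(\gamma)\le U}|c_{\gamma}| .
\]
Since $A(U/2)\le A^{\circ}(U)\le A(2U)$, we have
$A^{\circ}(U)\sim B(\log U)^{5/4}$. Choose large numbers
$Y_{1}<Y_{2}<\cdots$ with
\[
  Y_{j+1}\ge Y_{j}^{4}, \qquad g_{1}(Y_{j+1})\ge(j+1)g_{1}(Y_{j}), \qquad
  g_{1}(Y_{j})\le(1+j^{-1})g_{1}(\sqrt{Y_{j}}) .
\]
The last condition can be met by arbitrarily large $Y_{j}$, since otherwise
$g_{1}(y)$ would grow at least like a power of $\log y$. Let $U_{j}$ be the
largest power of two with $A^{\circ}(U_{j})\le g_{1}(Y_{j})$, and put
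$U_{0}=1$. Then $A^{\circ}(U_{j})\sim g_{1}(Y_{j})$, and
$2U_{j}\le(\log Y_{j})^{1/\alpha'}$ for large $j$.

When $U_{j-1}<T(\gamma)\le U_{j}$, choose $\gamma^{\sharp}$ within $7/Y_{j}$
of $\gamma^{\circ}$ such that
\[
  (-1)^{j}\re(c_{\gamma}e^{i\gamma^{\sharp}Y_{j}})\ge(1-j^{-1})|c_{\gamma}| .
\]
There is an interval of choices for each $\gamma^{\sharp}$, so we may make
them linearly independent. For large $j$ we have
$1/Y_{j}\le\exp(-\gamma^{\alpha'})$, and Lemma 9 applies.

Suppose that $\sqrt{Y_{j}}\le y<\sqrt{Y_{j+1}}$. Replacing $\gamma^{\circ}$
by $\gamma^{\sharp}$ in the terms of~(\ref{eq:circ}) with $T(\gamma)>U_{j}$
makes a difference of at most $\sum_{i>j}7g_{1}(Y_{i})y/Y_{i}\ll1$.
By~(\ref{eq:bdd}),~(\ref{eq:circ}) and right-continuity,
\[
  \phi^{*}(y)=\sum_{T(\gamma)\le U_{j}}c_{\gamma}e^{i\gamma^{\sharp}y}+O(1) .
\]
Hence $|\phi^{*}(y)|\le g_{1}(Y_{j})+O(1)\le(1+o(1))g_{1}(y)$. On the other
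hand
\[
  (-1)^{j}\phi^{*}(Y_{j})
  \ge(1-j^{-1})A^{\circ}(U_{j})-2A^{\circ}(U_{j-1})-O(1)
  =(1-o(1))g_{1}(Y_{j}) .
\]

$(iii)$ The deformation exists by Lemma 9, with
$\gamma^{\sharp}=\gamma+\delta_{\gamma}$. Since
$|\delta_{\gamma}|\le e^{-\gamma}$, the argument of $(i)$
gives~(\ref{eq:trunc2}) with $\gamma^{\sharp}$ in place of $\gamma^{*}$, and
with $U$ the least power of two exceeding $(\log y)^{1+\epsilon}$. This
proves that $|\phi^{*}(y)|\le(B+o(1))(\log_{2}y)^{5/4}$.

For the lower bounds we use the Bohr-Jessen proof of Kronecker's theorem. Let
$T$ be a large power of two, let $Y=\exp(T\log^{3}T)$, and put
\[
  \Sigma_{T}=\sum_{(l_{\gamma})}\min\Big(1,
  \frac{2}{Y|\sum_{0<\gamma\le T}l_{\gamma}\gamma^{\sharp}|}\Big) ,
\]
where the sum is over non-zero integer vectors with $|l_{\gamma}|\le T$. Each
of these linear forms has a density bounded by $e^{T}$. So each term has
expectation $O(e^{T}Y^{-1}\log Y)$. There are at most $\exp(T\log^{2}T)$
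terms, and therefore $\Sigma_{T}\to0$ almost surely.

Fix a sign, and consider the product of Fej\'{e}r kernels
\[
  \Pi(y)=\prod_{0<\gamma\le T} \ \sum_{|l|<T}\Big(1-\frac{|l|}{T}\Big)
  e^{il(\gamma^{\sharp}y+\arg(\pm c_{\gamma}))} \ \ge0 .
\]
Its mean over $[Y,2Y]$ is $1+O(\Sigma_{T})$. For $|\gamma|\le T$, the mean of
$\pm\Pi(y)c_{\gamma}e^{i\gamma^{\sharp}y}$ is
$|c_{\gamma}|(1-T^{-1}+O(\Sigma_{T}))$. Hence some $y\in[Y,2Y]$ satisfies
\[
  \pm\sum_{|\gamma|\le T}c_{\gamma}e^{i\gamma^{\sharp}y}\ge(1-o(1))A(T) .
\]
For this $y$ we have $\log_{2}y\sim\log T$ and $T\le U\le T^{1+2\epsilon}$.
By~(\ref{eq:A}), the remaining terms of~(\ref{eq:trunc2}) contribute at most
$A(2U)-A(T)\ll\epsilon(\log T)^{5/4}$. As $\epsilon$ is arbitrary, we
obtain~(\ref{eq:conj}) for $M^{*}$, and the proof is complete.

\end{document}
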